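\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sO}{\widetilde{\mathcal{O}}}
\newcommand{\sOB}{\widetilde{\mathcal{O}}_B}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\normi}[1]{\|#1\|_\infty}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\hsos}{\texttt{hSOS}}
\newcommand{\qsos}{\texttt{qSOS}}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Res}{Res}

\title{Short Certificates for Positive Univariate Polynomials:\\
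logarithmically many squares and quasi-linear size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study exact sum of squares (SOS) certificates for a polynomial $A\in\ZZ[x]$, of degree $d$ and bitsize $\tau$, that is positive over $\RR$. Bender, di Dio, and Tsigaridas showed how to write a square-free $A$ as a weighted sum of $d+3$ squares in $\sOB(d^3+d^2\tau)$ bit operations. Their certificate occupies $\sO(d^2\tau)$ bits.

We lower the number of squares to $5\fl{\log_2 d}+3$ and the cost to $\sOB(d^2\tau)$, with the same bound on the size. The algorithm is deterministic and does not require $A$ to be square-free.

We then show that an SOS multiplier saves a factor of $d$ in the size. Every square-free positive $A$ satisfies an identity $\sigma_1A=\sigma_2$, where $\sigma_1\neq0$ and $\sigma_2$ are weighted sums of $\OO(\log d)$ squares of degree $\OO(d)$, written with integers of only $\OO(\tau+\log^{5/2}d)$ bits. This certificate has size $\sO(d\tau)$, which is optimal up to logarithmic factors. It can be verified in $\sOB(d\tau)$ and found in expected $\sOB(d^2\tau)$ bit operations.
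\end{abstract}

\tableofcontents

\section{Introduction}

Two real squares suffice to represent any nonnegative polynomial in $\RR[x]$. If the polynomial $A$ has rational coefficients and its nonnegativity is to be checked in exact arithmetic, then we need an identity over $\QQ$. The customary one is the \emph{weighted SOS} representation
\begin{equation}\label{eq:wsos}
A=\sum\nolimits_{j=1}^{\nu}w_j\,s_j^2,\qquad w_j\in\QQ_{>0},\quad s_j\in\QQ[x].
\end{equation}
Another, which goes back to Hilbert and Artin, is the \emph{quotient} representation
\begin{equation}\label{eq:quot}
\sigma_1\,A=\sigma_2,\qquad \sigma_1\neq0,\quad \sigma_1,\sigma_2\text{ weighted SOS}.
\end{equation}
Either one proves that $A\ge0$ on $\RR$. In the spirit of \cite{BDT}, we judge a certificate by the following questions.
\begin{enumerate}[($\mathsf{Q}_1$)]
\item How many squares does it contain?
\item How many bit operations does it take to find it?
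\item How many bits does it occupy?
\item How many bit operations does it take to check it?
\end{enumerate}

If $(\mathsf{Q}_1)$ is the only concern, then the answer is classical. Landau \cite{Landau} proved that eight squares suffice and Pourchet \cite{Pourchet} that five do. Koprowski, Magron, and Vaccon \cite{KMV} gave an algorithm that returns six squares, or five weighted ones; see \cite{CDFHM} for later work on five squares. That algorithm factors integers and computes unit groups of number fields, and no polynomial bound is known for its running time.

Polynomial time comes, so far, with a number of squares that is linear in the degree. Let $A\in\ZZ[x]$ have degree $d$ and bitsize $\tau$. Chevillard, Harrison, Jolde\c{s}, and Lauter \cite{CHJL} perturb $A$, approximate the result by two squares, and absorb the error one monomial at a time. This gives \eqref{eq:wsos} with $\nu\le d+3$. Magron, Safey El Din, and Schweighofer \cite{MSS} bounded the cost by $\sOB(d^4+d^3\tau)$. The best bounds that we know are due to Bender, di Dio, and Tsigaridas \cite{BDT}. For square-free $A$, their variant costs $\sOB(d^3+d^2\tau)$ and outputs rationals of bitsize $\sO(d\tau)$. The certificate has $\sO(d^2\tau)$ bits and is checked in $\sOB(d^2\tau)$.

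The size $\sO(d^2\tau)$ also appears for other kinds of certificates, such as the dual certificates of Davis and Papp \cite{DP} and the perturbed certificates of \cite{BDT}. The reason is that the minimum of $A$ can be as small as $2^{-\Omega(d\tau)}$, and each of $\OO(d)$ numbers is stored to this precision. For exact quotient representations of multivariate polynomials we refer to \cite{MS}, and for rational SOS modulo a univariate polynomial to \cite{KMS}.

\paragraph{Our contribution.}
We keep the outline of \cite{CHJL,BDT} and change the way the error is absorbed. Four squares remove \emph{all} its odd-degree terms at once, and hardly increase the bitsize. What remains is a polynomial in $x^2$, of half the degree, and we repeat. We call the resulting algorithm \hsos.

\begin{thmA}[Logarithmically many squares]
Let $A\in\ZZ[x]$, of degree $d\ge2$ and bitsize $\tau$, be positive over $\RR$. The deterministic algorithm \hsos\ computes a representation \eqref{eq:wsos} with
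\[\nu\le5\fl{\lg d}+3\]
in $\sOB(d^2\tau)$ bit operations. The weights and the coefficients are dyadic numbers of bitsize $\OO(d(\tau+\lg d))$.
\end{thmA}

To our knowledge, this is the first polynomial-time algorithm with $o(d)$ squares. The removal of the term $d^3$, and of the square-free hypothesis, is a smaller matter. It comes from using Pan's approximate factorization \cite{Pan} without ever isolating the roots.

Our second result shows that the numbers in a certificate need not be long enough to express the minimum of $A$. Near a real point where $A$ is tiny, $A'^2$ is tiny too. So we round to the lattice spanned by the monomial multiples of $A$ and $A'^2$, instead of rounding coefficient by coefficient. The error is then harmless at such points, although the precision is low. We call this algorithm \qsos.

\begin{thmB}[Certificates of quasi-linear size]
Let $A\in\ZZ[x]$, of degree $d\ge2$ and bitsize $\tau$, be square-free and positive over $\RR$. Then \eqref{eq:quot} holds with $\sigma_1$ and $\sigma_2$ weighted sums of $\OO(\lg d)$ squares of polynomials of degree at most $3d$, where all the weights and coefficients are integers of bitsize
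\[\OO(\tau+\lg^{5/2}d).\]
The certificate has $\sO(d\tau)$ bits and can be verified in $\sOB(d\tau)$. The Las Vegas algorithm \qsos\ computes it in expected $\sOB(d^2\tau)$ bit operations. A deterministic variant has the same cost and gives bitsize $\OO(\tau+d)$.
\end{thmB}

The size and the verification cost are optimal up to logarithmic factors (Proposition~\ref{prop:lower}). The table compares the two theorems with \cite{BDT}.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & form & squares & computation & bits per number & size, verification\\
\hline
\cite{BDT} & \eqref{eq:wsos} & $d+3$ & $\sOB(d^3+d^2\tau)$ & $\sO(d\tau)$ & $\sO(d^2\tau)$\\
Theorem A & \eqref{eq:wsos} & $5\fl{\lg d}+3$ & $\sOB(d^2\tau)$ & $\sO(d\tau)$ & $\sO(d^2\tau)$\\
Theorem B & \eqref{eq:quot} & $\OO(\lg d)$ & $\sOB(d^2\tau)$ expected & $\sO(\tau)$ & $\sO(d\tau)$\\
\hline
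\end{tabular}
\end{center}

\paragraph{Organization}
Section~\ref{sec:hsos} describes and analyzes \hsos. Section~\ref{sec:qsos} does the same for \qsos, proves the lower bound, and treats polynomials with real roots. Appendix~\ref{sec:tools} states the published results that we use.

\paragraph{Notation}
We write $\lg$ for $\log_2$. The symbols $\sO$ and $\sOB$ hide polylogarithmic factors, and the latter counts bit operations. A polynomial in $\ZZ[x]$ has size $(d,\tau)$ if its degree is $d$ and its coefficients are less than $2^\tau$ in absolute value. Throughout,
\[d=2m\ge2,\qquad L=d(\tau+\lg d),\qquad \br{x}=\max\{1,|x|\}.\]
Thus $\sO(dL)=\sO(d^2\tau)$. For $p\in\CC[x]$, we let $\norm{p}$ be the sum and $\normi{p}$ the maximum of the moduli of its coefficients. We obtain $p^*$ by conjugating the coefficients. Note that $\norm{pq}\le\norm p\norm q$ and $|p(x)|\le\norm p\br x^{\deg p}$. A number is dyadic if its real and imaginary parts lie in $\ZZ[\frac12]$.

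For an even integer $n\ge2$, we set
\[
I_n=\{0\}\cup\bigl\{2^j\fl{n/2^j}:1\le j\le\fl{\lg n}\bigr\},\qquad
M_n=\sum_{i\in I_n}x^i,\qquad
\lambda_n=12\,(2n)^{2\fl{\lg n}}.
\]
The set $I_n$ has at most $\fl{\lg n}+1$ elements. All of them are even, and the largest is $n$. Also $\lg\lambda_n=\OO(\lg^2n)$. We have not tried to optimize the constants.

\section{The \hsos\ algorithm}\label{sec:hsos}

\subsection{Presentation of the algorithm}

\noindent\textbf{Input:} $A\in\ZZ[x]$ of size $(d,\tau)$, positive over $\RR$.

\noindent\textbf{Output:} A representation \eqref{eq:wsos} with $\nu\le5\fl{\lg d}+3$.

\medskip
\noindent\textbf{[Step 1] Perturb $A$.}
Let $\mu=(d\norm A)^{-2d}$. Take the least integer $b$ such that $\eps=2^{-b}$ satisfies $(d+1)\eps\le\mu/2$. Set $A_\eps=A-\eps M_d$.

\medskip
\noindent\textbf{[Step 2] Approximate $A_\eps$ by two squares.}
Let $\kappa=b+\lceil\lg\lambda_d\rceil+1$. Compute real dyadic polynomials $P,Q$ of degree at most $m$ such that $E=A_\eps-P^2-Q^2$ satisfies $\norm E\le2^{-\kappa}$.

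\medskip
\noindent\textbf{[Step 3] Write $\eps M_d+E$ as SOS by halving.}
Clear the denominators, apply Lemma~\ref{lem:halving}, and return $A=P^2+Q^2+(\eps M_d+E)$.

\medskip
Steps 1 and 2 follow \cite{CHJL}, except that our perturbation has only $\OO(\lg d)$ monomials. Step 3 is the new part.

\subsection{Analysis of the steps}

\subsubsection*{[Step 1] Perturb $A$}

The following kind of bound is well known \cite{MSS,BDT}.

\begin{lemma}\label{lem:min}
If $A\in\ZZ[x]$, of degree $d$, is positive over $\RR$, then $A(x)\ge(d\norm A)^{-2d}\br x^d$ for all $x\in\RR$.
\end{lemma}

\begin{proof}
The minimum of $A$ is a nonzero critical value. Hence it is a root of the nonzero polynomial $R(y)=\Res_x(A',A-y)\in\ZZ[y]$. Expanding the Sylvester determinant gives $\norm R\le\norm{A'}^d(\norm A+1)^{d-1}\le(d\norm A)^{2d}$. A nonzero root of a nonzero integer polynomial $R$ has modulus at least $1/\norm R$. This proves the claim for $|x|\le1$. For $|x|>1$, apply the same argument to $x^dA(1/x)$, which is positive and has the same degree and norm.
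\end{proof}

Since $M_d(x)\le(d+1)\br x^d$, we obtain
\begin{equation}\label{eq:Aeps}
A_\eps(x)\ge\tfrac{\mu}{2}\br x^d\quad\text{for all }x\in\RR,
\qquad\text{and}\qquad \lg(1/\mu),\ b,\ \kappa=\OO(L).
\end{equation}
Moreover, $\normi{A_\eps}\le2^\tau$ and the leading coefficient of $A_\eps$ is at least $\frac12$.

\subsubsection*{[Step 2] Approximate $A_\eps$ by two squares}

An approximate factorization need not consist of conjugate pairs. We keep the factors from the upper half-plane and show that their conjugates can replace the others. No separation bound is involved.

\begin{lemma}\label{lem:two}
Let $C\in\RR[x]$ have degree $d$, dyadic coefficients of bitsize $\OO(L)$, leading coefficient $c\ge\frac12$, and $\normi C\le2^\tau$. Let $\beta,\kappa=\OO(L)$ be positive, and assume that $C(x)\ge2^{-\beta}\br x^d$ on $\RR$. In $\sOB(d^2\tau)$ we can compute:
\begin{enumerate}[(i)]
\item dyadic $z_1,\dots,z_m\in\CC$, of bitsize $\OO(L)$, with $\norm{C-c\prod_j(x-z_j)(x-\bar z_j)}\le2^{-\kappa-1}$;
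\item for any given choice of $\zeta_j\in\{z_j,\bar z_j\}$, real dyadic polynomials $P,Q$, of degree at most $m$ and bitsize $\OO(L)$, with
\[\bigl\|P+\ii Q-\sqrt c\,\textstyle\prod_j(x-\zeta_j)\bigr\|\le1\qquad\text{and}\qquad\norm{C-P^2-Q^2}\le2^{-\kappa}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta\le2^{-\beta-1}$, with $\lg(1/\delta)=\OO(L)$, be a tolerance that we fix below. By Cauchy's bound, the roots of $C$ have modulus at most $2^{\tau+2}$. So Theorem~\ref{thm:pan} yields, in $\sOB(d^2\tau)$, dyadic numbers $z_1,\dots,z_d$ such that $\tilde C=c\prod_{j=1}^d(x-z_j)$ satisfies $\norm{C-\tilde C}\le\delta$. Cauchy's bound also gives $|z_j|\le2^{\tau+2}$.

Every polynomial on the segment from $C$ to $\tilde C$ has leading coefficient $c$, and has modulus at least $2^{-\beta-1}\br x^d$ on $\RR$. Hence $\tilde C$, like $C$, has $m$ roots in each open half-plane. Let $z_1,\dots,z_m$ be those in the upper one. Then $\tilde C=cFG^*$, where $F=\prod_{j\le m}(x-z_j)$ and $G$ is monic of degree $m$, also with all its roots in the upper half-plane. With $K=2^{m(\tau+3)}$ we have $\norm F,\norm G\le K$, and for real $x$,
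\[|G(x)|=\frac{|\tilde C(x)|}{c\,|F(x)|}\ge\frac{\br x^m}{2^{\beta+1}cK}.\]

Let $\Delta=F-G$ and $g=\Delta/G$. The rational function $g$ is $\OO(1/x)$ at infinity and has no pole in the closed lower half-plane. Thus $\int_\RR g^2=0$, and so $\int_\RR|g|^2=2\int_\RR(\Imag g)^2$. On $\RR$,
\[2\ii\Imag g=\frac{\Delta G^*-\Delta^*G}{|G|^2}=\frac{\tilde C-\tilde C^*}{c\,|G|^2}.\]
The polynomial $\tilde C-\tilde C^*$ has degree less than $d$ and norm at most $2\delta$. Therefore $|\Imag g(x)|\le2^{2\beta+2}cK^2\delta/\br x$, and
\[\int_{-1}^1|\Delta|^2\le K^2\int_\RR|g|^2\le2^{\OO(L)}\delta^2.\]
Expand $\Delta$ in the orthonormal Legendre polynomials of degree less than $m$. Their norms $\norm\cdot$ are $2^{\OO(m)}$, so $\norm\Delta\le2^{\OO(L)}\delta$. Finally,
\[C-cFF^*=(C-\tilde C)-cF\Delta^*\]
has norm at most $2^{\OO(L)}\delta$, where the constant does not depend on $\delta$. A suitable $\delta=2^{-\OO(L)}$ gives (i).

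For (ii), let $F_\zeta=\sqrt c\prod_j(x-\zeta_j)$, so that $F_\zeta F_\zeta^*=cFF^*$. Evaluate $F_\zeta$ by a product tree in fixed-point arithmetic, as in \cite[Theorem~17]{PT}. All partial products have norm $2^{\OO(L)}$. Hence $\OO(L)$ fractional bits suffice to get $P+\ii Q$ within $2^{-\kappa-1}/(2\norm{F_\zeta}+1)$ of $F_\zeta$, at cost $\sOB(dL)$. Then $P^2+Q^2=(P+\ii Q)(P+\ii Q)^*$ is within $2^{-\kappa-1}$ of $cFF^*$.
\end{proof}

\subsubsection*{[Step 3] Write $\eps M_d+E$ as SOS by halving}

In \cite{CHJL}, each odd monomial is the cross term of its own square. Here a whole block $V$ of odd monomials becomes the cross term of $(\frac12+V)^2$. The price is $V^2$, which is even. Done directly, this would double the bitsize in every round. We avoid the doubling by first splitting the coefficients of $V$ into two digits.

\begin{lemma}[One round]\label{lem:round}
Let $p,a\ge1$ be integers, and let $G\in\ZZ[y]$ satisfy $\deg G\le2p$ and $\normi G\le a^2$. Then
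\[G(y)=s_1^2+s_2^2+s_3^2+s_4^2-\tfrac{a^2+1}{4}\,(1+y^{2p})+\hat G(y^2),\]
where $s_i\in\frac12\ZZ[y]$ and $\hat G\in\ZZ[y]$ have degree at most $p$, $\normi{s_i}\le a$, and $\normi{\hat G}\le(4p+1)a^2$.
\end{lemma}

\begin{proof}
Let $G=\sum_i g_iy^i$. Its odd part is $V_0+y^pV_1$, where
\[V_0=\sum_{i\text{ odd},\ i\le p}g_iy^i,\qquad V_1=\sum_{i\text{ odd},\ i>p}g_iy^{i-p}.\]
For $e\in\{0,1\}$, the exponents of $V_e$ lie in $[1,p]$, have a common parity, and differ from $ep$. Divide each coefficient by $a$, rounding toward zero. This gives $V_e=aq_e+r_e$, with $q_e,r_e\in\ZZ[y]$ supported on exponents of $V_e$ and $\normi{q_e},\normi{r_e}\le a$. So $q_e^2$ and $r_e^2$ are polynomials in $y^2$, with coefficients bounded by $pa^2$. Now
\[\bigl(\tfrac a2y^{ep}+q_e\bigr)^2+\bigl(\tfrac12y^{ep}+r_e\bigr)^2=y^{ep}V_e+\tfrac{a^2+1}{4}\,y^{2ep}+q_e^2+r_e^2.\]
Add these identities for $e=0,1$, and let $\hat G(y^2)$ be the even part of $G$ minus $q_0^2+r_0^2+q_1^2+r_1^2$.
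\end{proof}

\begin{lemma}[Halving]\label{lem:halving}
Let $n\ge2$ be even and $k=\fl{\lg n}$. Let $E\in\ZZ[x]$ satisfy $\deg E\le n$ and $\normi E\le h$, where $h\ge1$. For every integer $c>\lambda_nh$,
\[cM_n+E=\sum_{j=1}^{4k}s_j^2+\sum_{i\in I_n}w_i\,(x^{i/2})^2,\]
where $s_j\in\frac12\ZZ[x]$, $\deg s_j\le n/2$, $\normi{s_j}\le\sqrt c$, $w_i\in\frac14\ZZ$, and $0<w_i<2c$. There are at most $5k+1$ summands, and we can compute them in $\sOB(n\lg c)$.
\end{lemma}

\begin{proof}
Set $n_j=\fl{n/2^j}$ and $a_j=(2n)^j\lceil\sqrt h\,\rceil$. For $j=0,\dots,k$ we construct an identity
\[E=(\text{a sum of $4j$ squares})+R_j(x)+G_j(x^{2^j}),\]
in which $R_j\in\frac14\ZZ[x]$ is supported on $I_n$, and $G_j\in\ZZ[y]$ satisfies $\deg G_j\le n_j$ and $\normi{G_j}\le a_j^2$. We start with $R_0=0$ and $G_0=E$.

Let $j<k$, $y=x^{2^j}$, and $p=n_{j+1}\ge1$. If $n_j=2p+1$, then move the term of degree $n_j$ from $G_j$ to $R_j$. In this case $j\ge1$, so its exponent $2^jn_j$ lies in $I_n$. What is left of $G_j$ has degree at most $2p$, and we apply Lemma~\ref{lem:round} with $a=a_j$. The four new squares are of polynomials of degree at most $2^jp\le n/2$ in $x$. The binomial has exponents $0$ and $2^{j+1}n_{j+1}$, which lie in $I_n$, and we move it to $R_j$ as well. This defines $R_{j+1}$. We take $G_{j+1}=\hat G$, which is allowed because $(4p+1)a_j^2\le(2n+1)a_j^2\le a_{j+1}^2$. In this round $\norm{R_j}$ has grown by at most $a_j^2+(a_j^2+1)/2\le2a_j^2$.

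At the end $n_k=1$, so $R=R_k+G_k(x^{2^k})$ is supported on $I_n$. Since $a_{j+1}\ge4a_j$,
\[\norm R\le2\sum_{j<k}a_j^2+2a_k^2\le3a_k^2\le\lambda_nh<c.\]
Hence the coefficients $w_i$ of $cM_n+R$, for $i\in I_n$, lie in $(0,2c)$, and $\normi{s_j}\le a_k\le\sqrt c$. Each of the $k$ rounds takes $\OO(n)$ integer divisions and four polynomial squarings, all with numbers of $\OO(\lg c)$ bits.
\end{proof}

\subsection{Overall complexity}

\begin{proof}[Proof of Theorem A]
By \eqref{eq:Aeps}, Lemma~\ref{lem:two} applies to $C=A_\eps$, with $\zeta_j=z_j$. It carries out Step 2 in $\sOB(d^2\tau)$. Choose an integer $\ell\ge\kappa$, with $\ell=\OO(L)$, such that $4^\ell E\in\ZZ[x]$. Apply Lemma~\ref{lem:halving} to $4^\ell E$, with $n=d$, $h=4^\ell2^{-\kappa}$, and $c=4^\ell\eps$. The choice of $\kappa$ gives $c\ge2\lambda_dh$. With $k=\fl{\lg d}$, we obtain
\[A=P^2+Q^2+\sum_{j=1}^{4k}(2^{-\ell}s_j)^2+\sum_{i\in I_d}4^{-\ell}w_i\,(x^{i/2})^2.\]
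There are at most $5k+3$ summands. All the numbers are dyadic of bitsize $\OO(L)$, and Step 3 costs $\sOB(dL)$.
\end{proof}

The certificate consists of $\OO(\lg d)$ polynomials of degree at most $m$. So it has $\sO(d^2\tau)$ bits, and expanding the squares verifies it in $\sOB(d^2\tau)$.

\section{Quotient certificates of quasi-linear size}\label{sec:qsos}

In this section $A$ is square-free, positive over $\RR$, and of size $(d,\tau)$. We put
\[D=A'^2,\]
which is coprime to $A$. Our goal is an identity
\begin{equation}\label{eq:goal}
A\,H=\varphi_1^2+\dots+\varphi_r^2+D\,B
\end{equation}
among integer polynomials with short coefficients. We want $B$ and $H$ to be so close to multiples of $M_{4d}$ and $M_{5d}$ that Lemma~\ref{lem:halving} applies to both. We need two ingredients: a sum of two squares with small norm, and a way to round.

\subsection{Two squares of small norm}

If we take all the roots from one half-plane, then $P$ and $Q$ can be exponentially larger than $A$. We use discrepancy theory to make a better choice. Its use for bounding trigonometric polynomials goes back at least to Spencer \cite{Spencer}.

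\begin{lemma}\label{lem:balance}
Let $C=c\prod_{j=1}^m(x-z_j)(x-\bar z_j)$, with $c>0$. There are $\zeta_j\in\{z_j,\bar z_j\}$ such that $F=\sqrt c\prod_j(x-\zeta_j)$ satisfies
\[\norm F^2\le2^{\OO(\lg^{5/2}d)}\,\norm C.\]
If the $z_j$ are dyadic of bitsize $\OO(L)$, then a Las Vegas algorithm finds the $\zeta_j$ in expected $\sOB(d^2\tau)$ bit operations.
\end{lemma}

\begin{proof}
\emph{Reduction to a logarithmic sum.}
Let $\gamma_j=z_j$ if $|z_j|\le1$, and $\gamma_j=1/\bar z_j$ otherwise. For $|z|=1$ we have $|z-z_j|=\br{z_j}|z-\gamma_j|$, and likewise for the conjugates. Given signs $\chi_j$, let $(\zeta_j,\gamma_j')$ be $(z_j,\gamma_j)$ if $\chi_j=1$, and $(\bar z_j,\bar\gamma_j)$ if $\chi_j=-1$. Put $f=\prod_j(x-\gamma_j')$ and $\mathcal M=c\prod_j\br{z_j}^2$. On the unit circle, $|F|^2=\mathcal M|f|^2$ and $|C|=\mathcal M|ff^*|$.

Let $\rho=1+1/d$, so that $2\le\rho^d\le3$. The maximum principle, inside and outside the unit circle, gives
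\[\max_{|z|=1}|f|\le\max_{|z|=\rho}|f|,\qquad \max_{|z|=\rho}|ff^*|\le\rho^d\max_{|z|=1}|ff^*|\le\frac{3\norm C}{\mathcal M}.\]
Since $|f|^2=|ff^*|\,|f/f^*|$ and $\norm F\le(m+1)\max_{|z|=1}|F|$, we get
\[\norm F^2\le3(m+1)^2\,\norm C\,\max_{|z|=\rho}|f/f^*|.\]
Put $u_j=\gamma_j/\rho$ and $z=\rho/w$, with $|w|=1$. Expanding $\ln(1-u_jw)-\ln(1-\bar u_jw)$ shows that
\[\ln\Bigl|\frac{f(z)}{f^*(z)}\Bigr|\le2\,|\Theta(w)|,\qquad\text{where}\quad \Theta(w)=\sum_{k\ge1}\frac{w^k}{k}\sum_{j=1}^m\chi_j\Imag(u_j^k).\]
It remains to find signs for which $|\Theta|=\OO(\lg^{5/2}d)$ on the unit circle.

\emph{Choice of the signs.}
Let $N$ be the least integer with $2^N\ge d\lg d$. As $|u_j|\le1/\rho$, the terms of $\Theta$ with $k\ge2^N$ contribute at most $m\,2^{-N}(d+1)\rho^{-2^N}\le1$. For $0\le\ell<N$, define
\[p_{j,\ell}(w)=\sum_{2^\ell\le k<2^{\ell+1}}\Imag(u_j^k)\,\frac{w^k}{k},\]
and let $\Omega_\ell$ be the set of roots of unity of order dividing $2^{\ell+4}$. By Parseval's identity,
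\[\sum_{w\in\Omega_\ell}|p_{j,\ell}(w)|^2\le2^{\ell+4}\cdot2^\ell\cdot2^{-2\ell}=16.\]
Let $v_j$ be the vector of the real and imaginary parts of $p_{j,\ell}(w)$, for all $\ell<N$ and $w\in\Omega_\ell$. It has $\OO(d\lg d)$ entries and Euclidean length at most $4\sqrt N$. By Theorem~\ref{thm:als}, there are signs with $\normi{\sum_j\chi_jv_j}=\OO(\lg^{3/2}d)$.

For these signs, $p_\ell=\sum_j\chi_jp_{j,\ell}$ is $\OO(\lg^{3/2}d)$ on $\Omega_\ell$. Its degree is less than $2^{\ell+1}$, and each point of the circle is within arc length $\pi2^{-\ell-4}$ of $\Omega_\ell$. Bernstein's inequality gives
\[\max_{|w|=1}|p_\ell|\le\max_{\Omega_\ell}|p_\ell|+\tfrac\pi8\max_{|w|=1}|p_\ell|,\qquad\text{so}\qquad\max_{|w|=1}|p_\ell|\le2\max_{\Omega_\ell}|p_\ell|.\]
Summing over the $N=\OO(\lg d)$ values of $\ell$ bounds $\Theta$ as required.

\emph{Cost.}
It suffices to know the entries of $v_j$ to within $1/d$. This changes its length by $\OO(1)$, and every entry of a signed sum by less than $1$. Computing all the $u_j$ to $\OO(\lg d)$ bits costs $\sOB(dL)$. Fast Fourier transforms with $\OO(\lg d)$-bit numbers then give each $v_j$ in $\sOB(d)$. We run the algorithm of Theorem~\ref{thm:als} until its output meets the bound, which we can test. Each run costs $\sOB(d^2)$, and we expect at most two runs.
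\end{proof}

Without any balancing, the Mahler measure $\sqrt{\mathcal M}$ of $F$ and Landau's inequality $\mathcal M\le\norm C$ give
\begin{equation}\label{eq:unbalanced}
\norm F^2\le2^d\norm C\qquad\text{for every choice of the }\zeta_j.
\end{equation}

\subsection{Rounding along $A$ and $A'^2$}

We use Babai's rounding \cite{Babai} for the basis formed by the monomial multiples of $D$ and $A$. The coordinates in this basis can be very long, but they do not appear in the certificate.

\begin{lemma}\label{lem:sylv}
Let $3d\le n\le6d$. Every $\Phi\in\QQ[x]$ of degree at most $n$ can be written uniquely as
\[\Phi=DY+AZ,\qquad Y,Z\in\QQ[x],\quad\deg Y<d,\quad\deg Z\le n-d,\]
and $\norm Y,\norm Z\le2^{\OO(L)}\norm\Phi$. If $\Phi$ is dyadic of bitsize $\OO(L)$, then $Y$ and $Z$ have bitsize $\OO(L)$ over a common denominator, and we can compute them in $\sOB(d^2\tau)$.
\end{lemma}

\begin{proof}
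The map $(Y,Z)\mapsto DY+AZ$ has a square integer matrix of order $n+1$, with entries of bitsize $\OO(\tau+\lg d)$. It is injective because $A$ and $D$ are coprime. Cramer's rule and Hadamard's inequality give the bounds. For the computation, obtain $uA+vD=\Res(A,D)$ from Theorem~\ref{thm:bezout}. Then $Y$ is the remainder of $v\Phi/\Res(A,D)$ modulo $A$, and $Z=(\Phi-DY)/A$. These operations involve degree $\OO(d)$ and bitsize $\OO(L)$, so fast multiplication and division perform them in $\sOB(dL)$.
\end{proof}

\subsection{The \qsos\ algorithm}

\subsubsection*{[Step 1] Compute two squares}

We fix an integer $K\ge\norm A$ and a precision $\kappa=\OO(L)$, and compute real dyadic $P,Q$ of degree at most $m$ such that
\[\norm P,\norm Q\le K\qquad\text{and}\qquad E=A-P^2-Q^2\ \text{ satisfies }\ \norm E\le2^{-\kappa}.\]
To do so, apply Lemma~\ref{lem:two} to $C=A$, which Lemma~\ref{lem:min} permits, and choose the $\zeta_j$ by Lemma~\ref{lem:balance}. The product in Lemma~\ref{lem:two}(i) has norm at most $\norm A+1$. So we can fix $K$ in advance, independently of $\kappa$, with
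\begin{equation}\label{eq:K}
\lg K=\OO(\tau+\lg^{5/2}d).
\end{equation}
The deterministic variant takes $\zeta_j=z_j$. By \eqref{eq:unbalanced}, it has $\lg K=\OO(\tau+d)$. We define the integers
\[X=2d^3K^2,\qquad\Xi=100\,d^2X\lambda_{5d},\qquad t=\Xi^2,\qquad T=\Xi^3.\]
The value of $\kappa$ is specified in the next step.

\subsubsection*{[Step 2] Form an approximate identity}

Let $J=2(PQ'-P'Q)$ and $W=P'^2+Q'^2$. Their degrees are less than $d$, and the norms of $A,D,P,Q,J,W$ are all at most $X$. Since $A'-E'=2(PP'+QQ')$, the two-square identity gives $J^2+(A'-E')^2=4(A-E)W$. That is,
\[J^2+D=4AW+\bigl(2A'E'-E'^2-4EW\bigr).\]
Let $\Phi_1,\dots,\Phi_r$ be the polynomials
\[Tx^{i/2}P,\quad Tx^{i/2}Q\quad(i\in I_{5d}),\qquad\text{and}\qquad t\,x^{i/2}J\quad(i\in I_{4d}).\]
They satisfy $\deg\Phi_j\le3d$ and $\norm{\Phi_j}\le TX$. Their number $r$ is at most $3\fl{\lg5d}+3$, and also at most $9d$. The sum of their squares is $T^2M_{5d}(A-E)+t^2M_{4d}J^2$. Therefore
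\begin{equation}\label{eq:approx}
\sum\nolimits_j\Phi_j^2+D\,t^2M_{4d}=A\,\bigl(T^2M_{5d}+4t^2M_{4d}W\bigr)+\Psi,
\end{equation}
where
\[\Psi=t^2M_{4d}\bigl(2A'E'-E'^2-4EW\bigr)-T^2M_{5d}E.\]
We have $\deg\Psi\le6d$ and $\norm\Psi\le T^32^{-\kappa}$. Write $\Psi=DY_0+AZ_0$ by Lemma~\ref{lem:sylv}, so that $\deg Y_0<d$ and $\deg Z_0\le5d$. As $\lg T=\OO(L)$, we can fix $\kappa=\OO(L)$ large enough to guarantee $\norm{Y_0},\norm{Z_0}\le1$.

\subsubsection*{[Step 3] Round the squares}

For $1\le j\le r$, write $\Phi_j=DY_j+AZ_j$ by Lemma~\ref{lem:sylv}, with $n=3d$. Let a hat denote rounding each coefficient to a nearest integer, and set
\[\varphi_j=D\hat Y_j+A\hat Z_j\in\ZZ[x],\qquad\theta_j=\hat Y_j-Y_j,\qquad\eta_j=\hat Z_j-Z_j.\]
Then $\deg\varphi_j\le3d$, $\norm{\theta_j}\le d/2$, and $\norm{\eta_j}\le2d$. The difference $\varphi_j-\Phi_j=D\theta_j+A\eta_j$ has norm at most $X$. Hence $\norm{\varphi_j}\le2TX$ and $\norm{\varphi_j+\Phi_j}\le3TX$. Factoring $\varphi_j^2-\Phi_j^2$ gives
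\[\sum\nolimits_j\varphi_j^2=\sum\nolimits_j\Phi_j^2+DU+AV,\qquad U=\sum\nolimits_j\theta_j(\varphi_j+\Phi_j),\quad V=\sum\nolimits_j\eta_j(\varphi_j+\Phi_j).\]
Here $\deg U<4d$, $\deg V\le5d$, and $\norm U,\norm V\le54d^2XT$. Together with \eqref{eq:approx}, this shows that the rational polynomials
\[B_0=t^2M_{4d}-U-Y_0,\qquad H_0=T^2M_{5d}+4t^2M_{4d}W+V+Z_0\]
solve \eqref{eq:goal} exactly. Their degrees are at most $4d$ and $5d$.

\subsubsection*{[Step 4] Round the multipliers}

The pair $(B_0,H_0)$ is small but not integral. A second solution of \eqref{eq:goal}, integral but large, comes from $\varphi_j^2=\varphi_j(D\hat Y_j+A\hat Z_j)$:
\[B_1=-\sum\nolimits_j\varphi_j\hat Y_j,\qquad H_1=\sum\nolimits_j\varphi_j\hat Z_j.\]
Subtracting the two identities gives $D(B_0-B_1)=A(H_0-H_1)$. Since $A$ and $D$ are coprime, there is $S\in\QQ[x]$ with $B_0-B_1=AS$ and $H_0-H_1=DS$. As $\deg B_1<4d$, we have $\deg S\le3d$. We set
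\[B=B_1+A\hat S,\qquad H=H_1+D\hat S.\]

\begin{lemma}\label{lem:BH}
The polynomials $B,H\in\ZZ[x]$ satisfy \eqref{eq:goal}, $\deg B\le4d$, and $\deg H\le5d$. Moreover,
\[\norm{B-t^2M_{4d}}\le60\,d^2XT,\qquad\norm{H-T^2M_{5d}}\le66\,d^2Xt^2.\]
\end{lemma}

\begin{proof}
Adding a multiple of $(A,D)$ to a solution $(B_1,H_1)$ of \eqref{eq:goal} gives another solution. We also have
\[B=B_0+A(\hat S-S),\qquad H=H_0+D(\hat S-S),\qquad\norm{\hat S-S}\le2d.\]
This gives the degree bounds, and
\[\norm{B-t^2M_{4d}}\le54d^2XT+1+2dX\le60d^2XT.\]
The bound for $H$ has the additional term $\norm{4t^2M_{4d}W}\le12dXt^2\le6d^2Xt^2$. We conclude because $T\le t^2$.
\end{proof}

\subsubsection*{[Step 5] Write $B$ and $H$ as SOS by halving}

By the definition of $\Xi$, and because $\lambda_{4d}\le\lambda_{5d}$,
\[\lambda_{4d}\cdot60d^2XT<\Xi^4=t^2,\qquad\lambda_{5d}\cdot66d^2Xt^2<\Xi^5<T^2.\]
So Lemma~\ref{lem:halving} applies to $B$, with $(n,c)=(4d,t^2)$, and to $H$, with $(n,c)=(5d,T^2)$. It writes $4B$ and $4H$ as weighted sums of squares with integer weights and coefficients. We return
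\[\sigma_1=4H,\qquad\sigma_2=\sum\nolimits_j(2\varphi_j)^2+A'^2\cdot4B,\]
where $A'$ is multiplied into each square of $4B$.

\subsection{Overall complexity and optimality}

\begin{proof}[Proof of Theorem B]
The identity $\sigma_1A=\sigma_2$ is \eqref{eq:goal} multiplied by $4$. We have $\sigma_1\ne0$, since it includes a positive constant among its summands. There are at most $5\fl{\lg5d}+1$ squares in $\sigma_1$ and at most $8\fl{\lg5d}+4$ in $\sigma_2$. Each is the square of a polynomial of degree at most $3d$.

By Lemma~\ref{lem:halving} and the bound $\norm{\varphi_j}\le2TX$, all weights and coefficients have bitsize
\[\OO(\lg T)=\OO(\lg K+\lg^2d).\]
This is $\OO(\tau+\lg^{5/2}d)$ by \eqref{eq:K}, and $\OO(\tau+d)$ for the deterministic variant. In the former case the certificate has $\OO(d\lg d)$ numbers of $\sO(\tau)$ bits. Its verification takes $\OO(\lg d)$ polynomial multiplications, each of cost $\sOB(d\tau)$.

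Step 1 costs $\sOB(d^2\tau)$, and its only randomized part is Lemma~\ref{lem:balance}. Steps 2--4 make $\OO(\lg d)$ calls to Lemma~\ref{lem:sylv}, $\OO(\lg d)$ multiplications, and one exact division. They operate on polynomials of degree $\OO(d)$ and bitsize $\OO(L)$. These have a common denominator of $\OO(L)$ bits, formed from a power of two and the two determinants of Lemma~\ref{lem:sylv} for $n=3d$ and $n=6d$. So these steps cost $\sOB(dL)$. Step 5 costs $\sOB(d\lg T)$, which is no larger.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $\tau\ge3$ and fix any binary encoding of certificates \eqref{eq:quot}. There is a square-free positive $A$ of size $(d,\tau)$ all of whose certificates have $\Omega(d\tau)$ bits.
\end{proposition}

\begin{proof}
Choose the coefficients of even index in $[2^{\tau-1},2^\tau)$ and those of odd index in $[0,2^{\tau-1})$. The inequality $2|x|^{2k+1}\le x^{2k}+x^{2k+2}$ shows that $A$ is positive. Require in addition that the leading coefficient be odd, that all the others be even, and that the constant term be $2$ modulo $4$. Then $A$ is irreducible over $\QQ$ by Eisenstein's criterion, and hence square-free. There are $2^{(d+1)(\tau-2)-1}$ such polynomials. No two of them share a certificate, because $A=\sigma_2/\sigma_1$.
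\end{proof}

\subsubsection*{Removing the assumptions}

Let $A\ne0$, of size $(d,\tau)$, be merely nonnegative. Its square-free factorization gives $A=S^2A_0$, with $S,A_0\in\ZZ[x]$ and $A_0$ square-free and positive over $\RR$. By Mignotte's bound, both factors have bitsize $\tau+\OO(d)$, and we can compute them in $\sOB(d^2(\tau+d))$ \cite{vzGG,LR}. If $A_0$ is constant, we are done. Otherwise we certify $A_0$, and multiply by $S$ each $s_j$ in \eqref{eq:wsos}, or each polynomial that is squared in $\sigma_2$. Thus Theorems A and B hold for all nonnegative polynomials, with $\tau+d$ in place of $\tau$.

\section{Conclusion}

A positive univariate polynomial has a weighted SOS certificate with $\OO(\lg d)$ squares, and we can find it in $\sOB(d^2\tau)$. With an SOS multiplier, a square-free one has a certificate that is as short as the input, up to logarithmic factors, and can be checked in quasi-linear time. These are asymptotic results, and we have not implemented the algorithms.

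We leave two questions open. The first is whether a bounded number of squares can be reached in polynomial time. The second is whether size $\sO(d\tau)$ is possible in the form \eqref{eq:wsos}, without a multiplier. Our rounding needs squares of polynomials of degree about $3d$, while \eqref{eq:wsos} allows only degree $d/2$.

\begin{thebibliography}{99}

\bibitem{ALS} R.~Alweiss, Y.~P. Liu, and M.~Sawhney. Discrepancy minimization via a self-balancing walk. In \emph{Proc. STOC}, 2021. arXiv:2006.14009.

\bibitem{Babai} L.~Babai. On Lov\'asz' lattice reduction and the nearest lattice point problem. \emph{Combinatorica}, 6(1):1--13, 1986.

\bibitem{BDT} M.~Bender, P.~di Dio, and E.~Tsigaridas. Positive univariate polynomials: SOS certificates, algorithms, bit complexity, and T-systems. arXiv:2510.01701, 2025.

\bibitem{CHJL} S.~Chevillard, J.~Harrison, M.~Jolde\c{s}, and C.~Lauter. Efficient and accurate computation of upper bounds of approximation errors. \emph{Theoret. Comput. Sci.}, 412(16):1523--1543, 2011.

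\bibitem{CDFHM} T.~Cortadellas Ben\'itez, C.~D'Andrea, A.~B. de Felipe, J.~Hurtado, and E.~Montoro. Preprint on the effective Pourchet theorem. arXiv:2511.11783, 2025.

\bibitem{DP} M.~M. Davis and D.~Papp. Rational dual certificates for weighted sums-of-squares polynomials with boundable bit size. \emph{J. Symbolic Comput.}, 121:102254, 2024.

\bibitem{vzGG} J.~von zur Gathen and J.~Gerhard. \emph{Modern Computer Algebra}. Cambridge University Press, third edition, 2013.

\bibitem{KMV} P.~Koprowski, V.~Magron, and T.~Vaccon. Pourchet's theorem in action: decomposing univariate nonnegative polynomials as sums of five squares. In \emph{Proc. ISSAC}, pages 425--433, 2023.

\bibitem{KMS} T.~Krick, B.~Mourrain, and A.~Szanto. Univariate rational sums of squares. \emph{Rev. Un. Mat. Argentina}, 64(2):215--237, 2022.

\bibitem{Landau} E.~Landau. \"Uber die Darstellung definiter Funktionen durch Quadrate. \emph{Math. Ann.}, 62(2):272--285, 1906.

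\bibitem{LR} T.~Lickteig and M.-F. Roy. Sylvester--Habicht sequences and fast Cauchy index computation. \emph{J. Symbolic Comput.}, 31(3):315--341, 2001.

\bibitem{MS} V.~Magron and M.~Safey El Din. On exact Reznick, Hilbert--Artin and Putinar's representations. arXiv:1811.10062.

\bibitem{MSS} V.~Magron, M.~Safey El Din, and M.~Schweighofer. Algorithms for weighted sum of squares decomposition of non-negative univariate polynomials. \emph{J. Symbolic Comput.}, 93:200--220, 2019.

\bibitem{MSW} K.~Mehlhorn, M.~Sagraloff, and P.~Wang. From approximate factorization to root isolation with application to cylindrical algebraic decomposition. \emph{J. Symbolic Comput.}, 66:34--69, 2015. Numbering as in arXiv:1301.4870.

\bibitem{Pan} V.~Y. Pan. Univariate polynomials: nearly optimal algorithms for numerical factorization and root-finding. \emph{J. Symbolic Comput.}, 33(5):701--733, 2002.

\bibitem{PT} V.~Y. Pan and E.~Tsigaridas. Nearly optimal computations with structured matrices. \emph{Theoret. Comput. Sci.}, 681:117--137, 2017.

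\bibitem{Pourchet} Y.~Pourchet. Sur la repr\'esentation en somme de carr\'es des polyn\^omes \`a une ind\'etermin\'ee sur un corps de nombres alg\'ebriques. \emph{Acta Arith.}, 19(1):89--104, 1971.

\bibitem{Reischert} D.~Reischert. Asymptotically fast computation of subresultants. In \emph{Proc. ISSAC}, pages 233--240, 1997.

\bibitem{Spencer} J.~Spencer. Six standard deviations suffice. \emph{Trans. Amer. Math. Soc.}, 289(2):679--706, 1985.

\end{thebibliography}

\appendix

\section{Algorithms and bounds from the literature}\label{sec:tools}

We use fast polynomial arithmetic freely: a product of integer polynomials of degree $n$ and bitsize $b$ costs $\sOB(nb)$ \cite{vzGG}. We also rely on the following three results.

\begin{theorem}[{Pan \cite{Pan}; see \cite[Theorem~2 and Corollary~1]{MSW}}]\label{thm:pan}
Let $p\in\CC[x]$ have degree $n$, leading coefficient $p_n$ with $\frac14\le|p_n|\le1$, and roots of modulus at most $2^\Gamma$, where $\Gamma\ge1$. For any integer $b\ge n\lg n$, one can compute dyadic $z_1,\dots,z_n\in\CC$, of bitsize $\OO(b+n\Gamma)$, such that
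\[\bigl\|p-p_n\textstyle\prod_j(x-z_j)\bigr\|\le2^{-b}\norm p,\]
in $\sOB(n^2\Gamma+nb)$ bit operations.
\end{theorem}

Here $p$ may have multiple roots. The condition on $p_n$ is met by scaling with a power of two.

\begin{theorem}[\cite{Reischert,LR}]\label{thm:bezout}
Let $f,g\in\ZZ[x]$ be nonconstant and coprime, of degree at most $n$ and bitsize at most $b$. The resultant, together with $u,v\in\ZZ[x]$ of degree less than $n$ and bitsize $\OO(n(b+\lg n))$ such that $uf+vg=\Res(f,g)$, can be computed in $\sOB(n^2b)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.1]{ALS}}]\label{thm:als}
Let $v_1,\dots,v_m\in\RR^n$ have Euclidean length at most $1$. A randomized algorithm, using $\OO(mn)$ arithmetic operations, returns with probability at least $\frac12$ signs $\chi_j\in\{\pm1\}$ such that $\normi{\sum_j\chi_jv_j}=\OO(\lg(2mn))$.
\end{theorem}

This algorithm only maintains the signed partial sum, and tosses a coin whose bias is proportional to the inner product of that sum with the next vector. On dyadic vectors with $\OO(\lg d)$-bit entries, as in Lemma~\ref{lem:balance}, it therefore works with numbers of $\OO(\lg d)$ bits.

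\end{document}
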